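\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\def\MM{\mathscr{M}}
\def\NN{\mathscr{N}}
\def\K{\mathcal{K}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\phi{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\ker}{\operatorname{Ker}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\title[The Carleson condition for multipliers]{The Carleson condition for multipliers between model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

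\begin{document}

\begin{abstract}
Fricain, Hartmann, and Ross described the multipliers between two model spaces by a Toeplitz kernel and a Carleson condition. We determine, for every pair of inner functions, where on the circle the Carleson condition is automatic and when it can be omitted altogether.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ and $v$ be inner functions on the open unit disk $\D$, with $u$ non-constant, and let $\K_u:=H^2\ominus uH^2$ and $\K_v$ be their \emph{model spaces}. Our subject is the space of \emph{multipliers}
$$
\MM(u,v):=\{\phi\in\operatorname{Hol}(\D):\phi\K_u\subset\K_v\}.
$$
Crofoot \cite{Crofoot} studied the surjective ones. The general case was taken up by Fricain, Hartmann, and Ross. With $\NN:=\ker T_{\overline{zv}u}$, their main theorem \cite[Thm.~3.1]{FHR} says that
\begin{equation}\label{FHRthm}
\MM(u,v)=\{\phi\in\NN:|\phi|^2dm\text{ is a Carleson measure for }\K_u\}.
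\end{equation}

The Carleson condition is the difficult half of \eqref{FHRthm}. It has a geometric form when $u$ has a connected sub-level set \cite{Cohn,VT}. In general it cannot be checked on reproducing kernels \cite{NV}, and its description in \cite{LSSUW} goes through the two weight inequality for the Cauchy transform. One would therefore like to know how much of it is already implied by $\phi\in\NN$. By \cite[Thm.~3.5]{FHR}, all of it is when $v=uI$ and the inner functions $u$ and $I$ have disjoint boundary spectra, while \cite[Ex.~3.6]{FHR} gives a pair with $\MM(u,v)\neq\NN$. The later extension of \eqref{FHRthm} to Toeplitz kernels by C\^amara and Partington \cite{CP} retains the Carleson condition. Fricain and Rupam \cite{FR} reduce the non-triviality of $\MM(u,v)$ to that of a Toeplitz kernel for a class of meromorphic inner functions. We know of no earlier necessary and sufficient condition for $\MM(u,v)=\NN$, even when $u$ divides $v$.

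Theorem \ref{main} sharpens \eqref{FHRthm} for every pair $u,v$. From $u$ and the diagonal $\kappa$ of the reproducing kernel of $\NN$ we build a closed set $\Sigma$ of the circle. The Carleson condition has to be checked only near $\Sigma$, and a generic element of $\NN$ violates it near every point of $\Sigma$. In particular, we obtain
$$
\MM(u,v)=\NN\iff\Sigma=\varnothing\iff\K_u\subset L^\infty+L^2(\kappa\,dm).
$$
When $T_{\overline{zv}u}$ has closed range, the answer is pointwise: $\Sigma$ consists of the points near which $\kappa(z)(1-|u(z)|^2)$ is unbounded. This covers all pairs with $v=uI$, for which it gives
$$
\MM(u,uI)=\K_{zI}\iff\min(|u'|,|I'|)\text{ is bounded on the circle}.
$$

We then prove that $\MM(u,v)$ is either closed in $H^2$ or contains a copy of $\ell^\infty$. The paper ends with two negative results. Without closed range the pointwise criterion is false. Moreover, the general definition of $\Sigma$ still involves Carleson constants, those of the single weight $\kappa$ on arcs, and we show that any criterion valid for all pairs has to contain the Carleson problem for weights.

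\section{Notation and first estimates}

For Hardy spaces and model spaces we refer to \cite{Garnett,GMR,Nik}. We write $m$ for normalized Lebesgue measure on the unit circle $\T$, $\|\cdot\|$ for the norm of $L^2(m)$, $P[w]$ for the Poisson integral, $P_+$ for the Riesz projection, and $T_\psi f=P_+(\psi f)$. Let
$$
k_\lambda(z)=\frac1{1-\overline\lambda z},\qquad k^u_\lambda=(1-\overline{u(\lambda)}u)k_\lambda,\qquad\|k^u_\lambda\|^2=\frac{1-|u(\lambda)|^2}{1-|\lambda|^2}.
$$
The orthogonal projection onto $\K_u$ is $P_uf=P_+f-uP_+(\overline uf)$. This formula also makes sense on $L^1$, where it annihilates $uH^1$. The map $f\mapsto\widetilde f:=u\overline{zf}$ preserves $\K_u$ and its norm, and $\K_u\cap H^\infty$ is dense in $\K_u$. Functions in $\K_u$ continue analytically across $\T\setminus\sigma(u)$, where $\sigma(u)$ is the boundary spectrum. For $\zeta\in\T$, the modulus of the angular derivative is $|u'(\zeta)|=\varliminf_{s\to1}\|k^u_{s\zeta}\|^2\leq\infty$.

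The Carleson constant of a weight $w:\T\to[0,\infty]$ is
$$
[w]_u:=\sup\Big\{\int_\T|f|^2w\,dm:f\in\K_u,\ \|f\|\leq1\Big\},
$$
with the convention $0\cdot\infty=0$. For $\xi\in\T$ put $J(\xi,r)=\{\zeta\in\T:|\zeta-\xi|<r\}$. We set $J_z=J(z/|z|,1-|z|)$ for $z\in\D\setminus\{0\}$, and $J_0=\T$.

The inequality
$$
|k^u_z(\lambda)|\geq\frac{1-|u(z)|^2}{2|1-\overline z\lambda|}
$$
holds for all $\lambda\in\D$ and almost all $\lambda\in\T$. Combining it with the Cauchy--Schwarz inequality, or integrating its square against $w$, we obtain
\begin{gather}
\|k^u_z\|\leq\frac{2|1-\overline\lambda z|}{1-|z|^2}\,\|k^u_\lambda\|,\qquad z,\lambda\in\D,\label{harnack}\\
(1-|u(z)|^2)P[w](z)\leq4[w]_u,\qquad z\in\D.\label{poisson}
\end{gather}

From now on, $\NN=\ker T_\psi\neq\{0\}$ with $\psi$ unimodular. Whenever $v$ occurs in a statement, it is understood that $\psi=\overline{zv}u$. The lemmas hold for arbitrary $\psi$ and $u$. Let $e_\lambda$ be the normalized reproducing kernel of $\NN$ at $\lambda\in\D$. It is well defined because $\NN$ is stable under removal of inner factors, and so has no common zeros. Put
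$$
\kappa(\lambda):=|e_\lambda(\lambda)|^2=\sup\{|\phi(\lambda)|^2:\phi\in\NN,\ \|\phi\|\leq1\}\leq\frac1{1-|\lambda|^2},
$$
and $\kappa(\zeta):=\varliminf_{s\to1}\kappa(s\zeta)\in[0,\infty]$ for $\zeta\in\T$. Then
\begin{equation}\label{envelope}
|\phi|^2\leq\|\phi\|^2\kappa\quad\text{a.e. on }\T,\qquad\phi\in\NN.
\end{equation}

\section{Where the Carleson condition is needed}

For $z\in\D$ and $\zeta\in\T$ define
$$
\Lambda(z):=\min\Big\{\frac{1-|u(z)|^2}{1-|z|^2},\ [\kappa\one_{J_z}]_u\Big\},\qquad\Lambda^*(\zeta):=\sup_{0\leq s<1}\Lambda(s\zeta),
$$
and let
$$
\Sigma:=\Big\{\xi\in\T:\varlimsup_{z\to\xi}\Lambda(z)=\infty\Big\}.
$$
This is a closed subset of $\sigma(u)$. By Fatou's lemma, $\Lambda^*$ is lower semicontinuous. Since $\Lambda(z)\leq(1-|z|^2)^{-1}$, the function $\Lambda^*$ is bounded on compact subsets of $\T\setminus\Sigma$.

\begin{Theorem}\label{main}
Let $u$ and $v$ be inner, with $u$ non-constant and $\NN=\ker T_{\overline{zv}u}\neq\{0\}$.
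\begin{enumerate}
\item[(a)] A function $\phi$ belongs to $\MM(u,v)$ if and only if $\phi\in\NN$ and, for some $t>0$, the restriction of $|\phi|^2dm$ to $\{\Lambda^*>t\}$ is a Carleson measure for $\K_u$. In particular, it is enough to check the Carleson condition on some neighborhood of $\Sigma$.
\item[(b)] For all $\phi$ in a dense $G_\delta$ subset of $\NN$, we have $[|\phi|^2\one_O]_u=\infty$ for every open arc $O$ which meets $\Sigma$.
\end{enumerate}
In addition, these four statements are equivalent:
\begin{enumerate}
\item[(i)] $\MM(u,v)=\NN$;
\item[(ii)] the kernels $e_\lambda$, $\lambda\in\D$, are multipliers with uniformly bounded norms;
\item[(iii)] $\Lambda$ is bounded, that is, $\Sigma=\varnothing$;
\item[(iv)] $\K_u\subset L^\infty+L^2(\kappa\,dm)$.
\end{enumerate}
Finally, with absolute constants,
\begin{equation}\label{quant}
\sup_{\phi\in\NN,\,\|\phi\|=1}[|\phi|^2]_u\asymp\sup_{\lambda\in\D}[|e_\lambda|^2]_u\asymp\sup_{z\in\D}\Lambda(z).
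\end{equation}
\end{Theorem}

We need two lemmas, in which all constants are absolute. The first says that $\NN$ is essentially of bounded dimension on an arc near which none of its reproducing kernels concentrates. The two-dimensional space in its proof is the one behind the Christoffel--Darboux formula and the description of Toeplitz kernels by Hayashi and Hitt \cite{Hayashi,Hitt}.

\begin{Lemma}\label{alternative}
For $\xi\in\T$ and $0<r\leq1$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $\|e_\lambda\one_{J(\xi,10r)}\|>1/10$ for some $\lambda\in\D$;
\item[(ii)] there are $\lambda_1,\dots,\lambda_N\in\D$, $N\leq5^4$, such that $\kappa\leq4\sum_j|e_{\lambda_j}|^2$ a.e.\ on $J(\xi,r)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\NN'=\ker T_{z\psi}\subset\NN$. Since $T_{z\psi}$ maps $\NN$ into the constants, $\NN'$ has codimension at most one in $\NN$. The same is true of $z\NN'=\{\phi\in\NN:\phi(0)=0\}$. Hence
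$$
\mathscr E:=(\NN+z\NN)\ominus z\NN'
$$
has dimension at most two. For $\eta\in\NN'$ we have
$$
\langle z\eta,(1-\overline\lambda z)e_\lambda\rangle=\langle z\eta,e_\lambda\rangle-\lambda\langle\eta,e_\lambda\rangle=0,
$$
and so $(1-\overline\lambda z)e_\lambda\in\mathscr E$ for all $\lambda\in\D$.

Suppose that (i) fails. Put $B=\{\lambda\in\D:|\lambda-\xi|<r\}$ and $F=\T\setminus J(\xi,10r)$. The functions
$$
e'_\lambda:=\one_F\,\frac{1-\overline\lambda z}{1-\overline\xi z}\,e_\lambda,\qquad\lambda\in B,
$$
lie in a subspace of $L^2$ of real dimension at most four. On $F$ the fraction differs from $1$ by at most $1/10$, so $\|e_\lambda-e'_\lambda\|\leq1/5$.

If $\lambda_1,\dots,\lambda_N\in B$ satisfy $\|e_{\lambda_i}-e_{\lambda_j}\|>1$ for $i\neq j$, then the $e'_{\lambda_j}$ are $3/5$-separated and have norm at most $6/5$. Comparing volumes gives $N\leq5^4$. Take such a family with $N$ maximal. For each $\lambda\in B$ there is then a $j$ with $\|e_\lambda-e_{\lambda_j}\|\leq1$. Thus $|\langle e_{\lambda_j},e_\lambda\rangle|\geq1/2$, which means that $\kappa(\lambda)\leq4|e_{\lambda_j}(\lambda)|^2$. Radial limits yield (ii).
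\end{proof}

The second lemma rests on a Whitney covering, a familiar device in embedding theorems for model spaces \cite{VT,Baranov}. Here the covering is adapted to a sub-level set of $\|k^u_z\|$ rather than of $|u|$.

\begin{Lemma}\label{splitting}
Let $t>0$ and $E=\{\Lambda^*\leq t\}$. Every $f\in\K_u$ can be written on $E$ as $f=b+g$, where
$$
\|b\|^2_{L^\infty(E)}+\int_E|g|^2\kappa\,dm\lesssim t\|f\|^2.
$$
\end{Lemma}

\begin{proof}
We may assume that $E\neq\varnothing$. Let $Z=\{z\in\D:\|k^u_z\|^2\leq t\}$. If $Z$ is empty, then $\Lambda(0)\leq t$ gives $[\kappa]_u\leq t$, and we take $b=0$. Otherwise put $\rho(\zeta)=\dist(\zeta,Z)\leq2$.

If $\rho(\zeta)=0$, then \eqref{harnack} shows that $\|k^u_{s\zeta}\|^2\leq4t$ for $0\leq s<1$. Hence $|f|^2\leq4t\|f\|^2$ a.e.\ on $\{\rho=0\}$, and there we take $b=f$.

Choose a maximal disjoint family of arcs $J(\xi_j,r_j/3)$ with $\xi_j\in E$ and $r_j=\rho(\xi_j)/10>0$. As $\rho$ is $1$-Lipschitz, the arcs $W_j=J(\xi_j,r_j)$ cover $E\cap\{\rho>0\}$, and the arcs $W_j^*=J(\xi_j,2r_j)$ have bounded overlap. Let $z_j=(1-r_j)\xi_j$. This point is not in $Z$, while $\Lambda(z_j)\leq t$. Also, $Z$ has a point within $11r_j$ of $\xi_j$, to which we can apply \eqref{harnack}. These two facts give
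\begin{equation}\label{whitney}
[\kappa\one_{W_j}]_u\leq t,\qquad\|k^u_{z_j}\|^2\lesssim t.
\end{equation}

Since $f=P_uf$, for almost every $\zeta\in W_j$ we have
\begin{equation}\label{three}
f(\zeta)=b_j(\zeta)+P_u(\one_{W_j^*}f)(\zeta)+(u(z_j)-u(\zeta))R_j(\zeta),
\end{equation}
where
\begin{align*}
b_j(\zeta)&=\int_{\T\setminus W_j^*}\frac{1-\overline{u(\tau)}u(z_j)}{1-\overline\tau\zeta}f(\tau)\,dm(\tau),\\
R_j(\zeta)&=\int_{\T\setminus W_j^*}\frac{\overline{u(\tau)}f(\tau)}{1-\overline\tau\zeta}\,dm(\tau).
\end{align*}
In these integrals $|\tau-z_j|\leq3|\tau-\zeta|$. Therefore
$$
|b_j|^2\leq9\|k^u_{z_j}\|^2\|f\|^2\lesssim t\|f\|^2\quad\text{on }W_j.
$$
Subtracting from $R_j(\zeta)$ the Cauchy integral $P_+(\overline uf)(z_j)$, which is zero, we find that
$$
\sup_{W_j}|R_j|\lesssim\int_\T\frac{r_j|f(\tau)|}{|\tau-z_j|^2}\,dm(\tau)\lesssim\inf_{W_j}Mf,
$$
where $M$ is the Hardy--Littlewood maximal operator. Moreover, $|u(z_j)-u|\leq2r_j|k^u_{z_j}|$ a.e.\ on $W_j$, so \eqref{whitney} gives
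$$
\int_{W_j}|u(z_j)-u|^2\kappa\,dm\leq4r_j^2\,t\,\|k^u_{z_j}\|^2\leq4tr_j.
$$
It now follows from \eqref{whitney} and \eqref{three} that
$$
\int_{W_j}|f-b_j|^2\kappa\,dm\lesssim t\int_{W_j^*}\big(|f|^2+(Mf)^2\big)\,dm.
$$
At a point of $E\cap\{\rho>0\}$, let $b=b_j$ for the first $j$ such that $W_j$ contains the point. Summing over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z=(1-r)\xi$ with $\xi\in\T$ and $0<r\leq1$. We claim that
\begin{equation}\label{lower}
\Lambda(z)\lesssim\sup_{\lambda\in\D}\big[|e_\lambda|^2\one_{J(\xi,10r)}\big]_u.
\end{equation}
In case (i) of Lemma \ref{alternative}, which includes $r=1$, the weight $w=|e_\lambda|^2\one_{J(\xi,10r)}$ satisfies $P[w](z)\gtrsim1/r$, and \eqref{poisson} gives $\|k^u_z\|^2\lesssim[w]_u$. In case (ii), the right side of \eqref{lower} controls $[\kappa\one_{J_z}]_u$. This proves the claim. In the other direction, Lemma \ref{splitting} and \eqref{envelope} show that
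\begin{equation}\label{upper}
\big[|\phi|^2\one_{\{\Lambda^*\leq t\}}\big]_u\lesssim t\|\phi\|^2,\qquad\phi\in\NN.
\end{equation}
Part (a) follows from \eqref{upper} and \eqref{FHRthm}, and \eqref{quant} follows from \eqref{lower} and \eqref{upper}.

For (b), let $O$ be an open arc which meets $\Sigma$. The sets
$$
\{\phi\in\NN:[|\phi|^2\one_O]_u\leq n\},\qquad n\geq1,
$$
are convex, symmetric and, by Fatou's lemma, closed. If one of them had an interior point, it would contain a ball about the origin. By \eqref{lower}, $\Lambda$ would then be bounded near each point of $O$, a contradiction. Now apply Baire's theorem, letting $O$ run through a countable base of arcs.

Part (b) gives (i)$\implies$(iii), and \eqref{quant} gives (ii)$\iff$(iii). Lemma \ref{splitting} gives (iii)$\implies$(iv). If (iv) holds and $\phi\in\NN$, then $\phi\K_u\subset L^2$ by \eqref{envelope}. The closed graph theorem and \eqref{FHRthm} yield (i).
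\end{proof}

If $\{|u|<\varepsilon\}$ is connected for some $\varepsilon\in(0,1)$, let $\mathcal J$ be the family of arcs whose Carleson boxes meet this set. By \cite{Cohn,VT}, an integrable weight $w$ then has $[w]_u<\infty$ if and only if $\int_Jw\,dm\lesssim m(J)$ for $J\in\mathcal J$. This leads to an explicit answer for every $v$.

\begin{Corollary}
For such $u$, we have $\MM(u,v)=\NN$ if and only if $\int_J\kappa\,dm\lesssim m(J)$ for all sufficiently short $J\in\mathcal J$.
\end{Corollary}

\begin{proof}
Sufficiency follows from \eqref{envelope}. If $\MM(u,v)=\NN$, uniform boundedness gives $\int_J|e_\lambda|^2dm\lesssim m(J)$ for all $\lambda\in\D$ and $J\in\mathcal J$. For a short $J\in\mathcal J$ this rules out case (i) of Lemma \ref{alternative}, and case (ii) gives the estimate.
\end{proof}

\section{The closed range case}

Every multiplier obeys the growth estimate \cite[(2.1)]{FHR}
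\begin{equation}\label{growth}
|\phi(z)|^2(1-|u(z)|^2)\leq C_\phi(1-|v(z)|^2),\qquad z\in\D.
\end{equation}
When the Toeplitz operator has closed range, the failure of this estimate is the only obstruction to $\MM(u,v)=\NN$.

\begin{Theorem}\label{closedrange}
In the setting of Theorem \ref{main}, suppose that $T_{\overline{zv}u}$ has closed range. Then
\begin{equation}\label{Sigma}
\Sigma=\Big\{\xi\in\T:\varlimsup_{z\to\xi}\kappa(z)(1-|u(z)|^2)=\infty\Big\}.
\end{equation}
Consequently, these statements are equivalent:
\begin{enumerate}
\item[(i)] $\MM(u,v)=\NN$;
\item[(ii)] every $\phi\in\NN$ satisfies \eqref{growth};
\item[(iii)] $\kappa(1-|u|^2)$ is bounded on $\D$.
\end{enumerate}
\end{Theorem}

For a non-constant inner function $\theta$, put
$$
\Omega_\theta=\{\lambda\in\D:|\theta(\lambda)|<1/2\},\qquad d_\theta(z)=\inf_{\lambda\in\Omega_\theta}|1-\overline\lambda z|,\quad|z|\leq1.
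$$
The function $d_\theta$ is $1$-Lipschitz and $1-|z|\leq d_\theta(z)\leq2$. The next lemma is a known form of interpolation from sub-level sets, which goes back to Carleson. We include a proof by Wolff's method \cite[Ch.~VIII]{Garnett}.

\begin{Lemma}\label{wolff}
Let $F\in H^2$ be outer, with $\log F\in\mathrm{BMOA}$ and $|F|\leq1$ on $\Omega_\theta$. Then there is a $b\in H^\infty$ with $F-b\in\theta H^2$ and $\|b\|_\infty\lesssim1+\|\log F\|_*$, where $\|\cdot\|_*$ is the $\mathrm{BMO}$ seminorm.
\end{Lemma}

\begin{proof}
Fix $\beta\in C^\infty(\C)$ with $\beta(s)=1/s$ for $|s|\geq1/4$, and let $G$ be a polynomial with $G(0)=0$. The function $\beta(\theta)FG$ vanishes at the origin and has boundary values $\overline\theta FG$. Its Laplacian vanishes off $\Omega_\theta$, and so is bounded by a constant times
$$
|\theta'|^2|G|+|\theta'||F'/F||G|+|\theta'||G'|\lesssim\big(|\theta'|^2+|F'/F|^2\big)|G|+|G'|^2/|G|.
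$$
The measures $|\theta'|^2\log\frac1{|z|}\,dA$ and $|F'/F|^2\log\frac1{|z|}\,dA$ are classical Carleson measures, with constants $\lesssim1$ and $\lesssim\|\log F\|_*^2$, and $\int_\D|G'|^2|G|^{-1}\log\frac1{|z|}\,dA\lesssim\|G\|_1$; see \cite[Ch.~VI]{Garnett}. Green's formula, with the Cauchy--Schwarz inequality applied to the three terms on the left, gives
$$
\Big|\int_\T\overline\theta FG\,dm\Big|\lesssim(1+\|\log F\|_*)\|G\|_1.
$$
By the Hahn--Banach theorem there is an $\omega\in L^\infty$ with $\|\omega\|_\infty\lesssim1+\|\log F\|_*$ and $\overline\theta F-\omega\in H^2$. Take $b=\theta\omega$.
\end{proof}

Next we recall the Devinatz--Widom factorization (see \cite{Nik}). Suppose that $T_\psi$ has closed range and non-zero kernel. By Coburn's lemma $T_{\overline\psi}$ is bounded below, so Nehari's theorem provides a $G\in H^\infty$ with $\|1-\psi G\|_\infty<1$. On $\T$ we thus have $|G|\asymp1$ and $\psi G=|G|e^{-i\alpha}$, with $\alpha$ real and $\|\alpha\|_\infty<\pi/2$. Let $G=\theta G_o$ be the inner-outer factorization, and define an outer function $h$ by $h^2=G_o\exp(i\alpha-\widetilde\alpha)$, where $\widetilde\alpha$ denotes here the harmonic conjugate. Then
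$$
\psi=\overline\theta\,\overline h/h,\qquad h^{\pm1}\in H^2,\qquad\log h\in\mathrm{BMOA},\qquad P[|h|^2]\lesssim|h|^2\text{ on }\D.
$$
By the Helson--Szeg\H{o} theorem, $P_+$ is bounded on $L^2(|h|^2dm)$, and hence so is $P_u$. Furthermore,
\begin{equation}\label{Nh}
\NN=\big\{h\eta:\eta\in H^1\cap\theta\,\overline{zH^1},\ h\eta\in L^2\big\}.
\end{equation}
In particular, $\theta$ is not constant. For the rest of this section, constants may depend on $h$.

\begin{Lemma}\label{slow}
The function $\gamma:=\kappa^{1/2}/|h|$ satisfies
$$
\gamma(z)\lesssim\Big(1+\frac{|\lambda-z|}{d_\theta(z)}\Big)\gamma(\lambda),\qquad z,\lambda\in\D.
$$
\end{Lemma}

\begin{proof}
Let $h\eta\in\NN$ have norm one, and put $\eta_z(\zeta)=(\eta(\zeta)-\eta(z))/(\zeta-z)$. Then $h\eta_z\in\NN$ by \eqref{Nh}. Since $|k_z|\leq1/d_\theta(z)$ on $\Omega_\theta$ and $|\arg k_z|<\pi/2$, Lemma \ref{wolff} gives a $b\in H^\infty$ with $k_z-b\in\theta H^\infty$ and $\|b\|_\infty\lesssim1/d_\theta(z)$. Hence
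$$
\eta_z=P_+\big(\overline{\zeta k_z}\,\eta\big)=P_+\big(\overline{\zeta b}\,\eta\big),
$$
and so $\|h\eta_z\|\lesssim1/d_\theta(z)$. The result follows from $\eta(z)=\eta(\lambda)-(\lambda-z)\eta_z(\lambda)$.
\end{proof}

\begin{Lemma}\label{global}
If $T_\psi$ has closed range and $A:=\sup_\D\kappa(1-|u|^2)<\infty$, then $\Lambda\lesssim A$ on $\D$, and $\phi\K_u\subset H^2$ for every $\phi\in\NN$.
\end{Lemma}

\begin{proof}
For $a\in\D$ put $\chi_a=(1-|a|^2)k_a$ and $F_a=\gamma(a)h\chi_a$. We first show that
\begin{equation}\label{Fa}
[|F_a|^2]_u\lesssim A.
\end{equation}
Lemma \ref{slow} and $d_\theta(a)\geq1-|a|$ give $\gamma(a)|\chi_a|\lesssim\gamma$ on $\D$. Thus $|F_a|^2\lesssim\kappa\lesssim A$ on $\Omega_u$. By Lemma \ref{wolff} there is a $b\in H^\infty$ with $F_a-b\in uH^2$ and $\|b\|^2_\infty\lesssim A$. For $f\in\K_u\cap H^\infty$ we have
$$
\chi_af=P_u(\chi_af)+\overline{a\widetilde f(a)}\,u\chi_a,\qquad\gamma(a)P_u(\chi_af)=P_u(F_af/h)=P_u(bf/h).
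$$
It follows that
$$
\|F_af\|\leq\|hP_u(bf/h)\|+|\widetilde f(a)|\,\|F_a\|\lesssim\big(\|b\|_\infty+\|k^u_a\|\,\|F_a\|\big)\|f\|.
$$
Since
$$
\|F_a\|^2=\gamma(a)^2(1-|a|^2)P[|h|^2](a)\lesssim(1-|a|^2)\kappa(a),
$$
we get $\|k^u_a\|^2\|F_a\|^2\lesssim A$. This proves \eqref{Fa}.

Testing the definition of $\kappa(\lambda)$ on $hk^\theta_\lambda\in\NN$ shows that $\kappa(\lambda)\gtrsim(1-|\lambda|^2)^{-1}$ on $\Omega_\theta$. Hence
\begin{equation}\label{onlevel}
\|k^u_\lambda\|^2\lesssim A,\qquad\lambda\in\Omega_\theta.
\end{equation}

Now let $z=(1-r)\xi$ with $\xi\in\T$ and $0<r\leq1$. If $d_\theta(\xi)\leq4r$, some $\lambda\in\Omega_\theta$ has $|1-\overline\lambda z|\leq6r$. Then \eqref{harnack} and \eqref{onlevel} give $\|k^u_z\|^2\lesssim A$.

If $d_\theta(\xi)>4r$, put $R=d_\theta(\xi)/4$ and $a=(1-R)\xi$. For $\lambda\in\D$ with $|\lambda-\xi|<R$ we have $d_\theta(\lambda)\geq3R$, $|\lambda-a|\leq2R$ and $|\chi_a(\lambda)|\geq1/2$. By Lemma \ref{slow}, $\gamma(\lambda)\lesssim\gamma(a)$, and so $\kappa(\lambda)\lesssim|F_a(\lambda)|^2$. Thus $\kappa\lesssim|F_a|^2$ a.e.\ on $J_z$, and \eqref{Fa} gives $[\kappa\one_{J_z}]_u\lesssim A$.

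In both cases $\Lambda(z)\lesssim A$. The last assertion follows from Lemma \ref{splitting} and \eqref{envelope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closedrange}]
If $\xi\notin\Sigma$, then $\Lambda^*$ is bounded on an open arc $O$ containing $\xi$. For $\phi\in\NN$ of norm one,
$$
|\phi(z)|^2\leq P[|\phi|^2\one_O](z)+P[|\phi|^2\one_{\T\setminus O}](z).
$$
The last term is uniformly bounded for $z$ near $\xi$. By \eqref{upper} and \eqref{poisson}, $\kappa(1-|u|^2)$ is therefore bounded near $\xi$.

Conversely, suppose that $\kappa(1-|u|^2)$ is bounded for $|z-\xi|<2r$. Write $u=u_1u_2$, where $u_1$ is formed from the zeros and the singular measure of $u$ in $\{|z-\xi|<r\}$. We have $|u_1|\geq|u|$ on $\D$, and $1-|u_1(z)|^2=O(1-|z|^2)$ for $|z-\xi|\geq2r$. Hence $\kappa(1-|u_1|^2)$ is bounded on all of $\D$. By Lemma \ref{global}, or trivially if $u_1$ is constant, $\phi\K_{u_1}\subset H^2$ for all $\phi\in\NN$. Now $\K_u=\K_{u_1}\oplus u_1\K_{u_2}$, and the functions in $\K_{u_2}$ are bounded on $O=J(\xi,r/2)$. The closed graph theorem gives $[|\phi|^2\one_O]_u<\infty$ for every $\phi\in\NN$. By Theorem \ref{main}(b), $\xi\notin\Sigma$. This proves \eqref{Sigma}.

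The implication (i)$\implies$(ii) was noted at \eqref{growth}, and (ii)$\implies$(iii) is the uniform boundedness principle. Finally, (iii)$\implies$(i) follows from \eqref{Sigma} and Theorem \ref{main}.
\end{proof}

\section{Inner multiples}

When $v=uI$, the operator $T_{\overline{zv}u}=T_{\overline{zI}}$ is onto, $\NN=\K_{zI}$, and $\kappa(z)=1+|z|^2\|k^I_z\|^2$. We obtain the following sharp form of \cite[Thm.~3.5]{FHR}. Its condition (iii) is a relative, for two inner functions, of the bounded derivative condition in Dyakonov's embedding theorem for the half plane \cite{Dyakonov}.

\begin{Theorem}\label{multiples}
Let $u$ and $I$ be non-constant inner functions and $v=uI$. Then
$$
\Sigma=\Big\{\xi\in\T:\varlimsup_{z\to\xi}\frac{(1-|u(z)|)(1-|I(z)|)}{1-|z|}=\infty\Big\},
$$
and these statements are equivalent:
\begin{enumerate}
\item[(i)] $\MM(u,uI)=\K_{zI}$;
\item[(ii)] $(1-|u(z)|)(1-|I(z)|)\lesssim1-|z|$ on $\D$;
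\item[(iii)] $\min(|u'|,|I'|)\in L^\infty(\T)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The formula for $\Sigma$ and (i)$\iff$(ii) come from Theorem \ref{closedrange}.

Assume (ii) and fix $z\in\D$. By symmetry we may suppose that $d_u(z)\leq d_I(z)$. Choose $\lambda\in\Omega_u$ with $|\lambda-z|\leq|1-\overline\lambda z|\leq2d_I(z)$. Then $\|k^I_\lambda\|\lesssim1$ by (ii). Lemma \ref{slow}, with $h=1$ and $\theta=I$, gives $\|k^I_z\|\lesssim1$. Thus $\min(\|k^u_z\|,\|k^I_z\|)$ is bounded on $\D$, and (iii) follows.

If $\min(|u'|,|I'|)\leq C$ a.e., then every $f\in\K_u$ is essentially bounded on $\{|u'|\leq C\}$, while $\kappa\leq1+C$ a.e.\ on the rest of $\T$. So condition (iv) of Theorem \ref{main} holds, and (i) follows.
\end{proof}

\begin{Remark}
For these pairs, no closed set omitting a point $\xi\in\Sigma$ can replace $\Sigma$ in Theorem \ref{main}(a). Indeed, let $I_1$ be the factor of $I$ carried by a small disk $D$ about $\xi$. Near $\xi$ we have $1-|I|\leq1-|I_1|+O(1-|z|)$, so (ii) fails for $u$ and $I_1$. Hence $\K_{zI_1}\subset\K_{zI}$ contains a function which violates the Carleson condition, although it is analytic across $\T\setminus\overline D$.
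\end{Remark}

\begin{Example}
Disjointness of the spectra is far from necessary for (i). Let $E\subset\T$ be any non-empty, closed, nowhere dense set. Choose distinct $\zeta_n\in\T\setminus E$, $n\geq1$, such that both $(\zeta_{2n})$ and $(\zeta_{2n-1})$ have cluster set $E$. Choose $\varepsilon_n\in(0,1)$ so that the arcs $J(\zeta_n,\varepsilon_n)$ are disjoint, and put $a_n=(1-2^{-n}\varepsilon_n^2)\zeta_n$. Let $u$ and $I$ be the Blaschke products with zeros $(a_{2n})$ and $(a_{2n-1})$. Off $J(\zeta_n,\varepsilon_n)$, the contribution of $a_n$ to the angular derivative is
$$
\frac{1-|a_n|^2}{|\zeta-a_n|^2}\leq8\cdot2^{-n}.
$$
Hence $\min(|u'|,|I'|)\leq8$ and $\MM(u,uI)=\K_{zI}$, even though $\sigma(u)=\sigma(I)=E$.
\end{Example}

\section{A dichotomy}

Membership in $\NN$ amounts to testing $\phi$ on the single function $(u-u(0))/z$; see \cite[Thm.~3.1]{FHR}. One might hope that further test functions could replace the Carleson condition when $\Sigma\neq\varnothing$. The next result limits this hope.

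\begin{Theorem}\label{dichotomy}
Let $u$ and $v$ be inner, with $u$ non-constant. Either $\MM(u,v)$ is closed in $H^2$ or, with the multiplier norm, it contains a subspace isomorphic to $\ell^\infty$.
\end{Theorem}

\begin{proof}
Write $X=\MM(u,v)$ and, for any measurable $\phi$, put $\|\phi\|_X=[|\phi|^2]_u^{1/2}$. Then $X$ is a Banach space and $\|\phi\|\lesssim\|\phi\|_X$. By \eqref{FHRthm}, if $p$ is a polynomial in $\overline z$ of degree at most $N$, then
\begin{equation}\label{division}
p\cdot(X\cap z^NH^2)\subset X.
\end{equation}
Suppose that $X$ is not closed in $H^2$. We will find $\phi_n\in X$ and compact sets $E_n\subset\T$, each at a positive distance from the union of the later ones, such that
\begin{equation}\label{humps}
\|\phi_n\|_X=1,\qquad\|\phi_n\|+\|\phi_n\one_{\T\setminus E_n}\|_X\leq4^{-n},\qquad n\geq1.
\end{equation}
Call a sequence $(\eta_k)$ \emph{null} if it is bounded in $X$ and tends to zero in $H^2$. Let $F$ be the set of $\xi\in\T$ such that, for every open arc $O\ni\xi$, some null sequence satisfies $\inf_k\|\eta_k\one_O\|_X>0$. By compactness, every null sequence satisfies
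\begin{equation}\label{offF}
\|\eta_k\one_E\|_X\to0\quad\text{for each compact }E\subset\T\setminus F.
\end{equation}
Since the two norms are not equivalent on $X$, the set $F$ is not empty.

First suppose that $F$ is infinite. Choose closed arcs $E_n$, separated as required, with centers in $F$. Fix $n$ and a strictly shorter open arc $O$ concentric with $E_n$. Take a null sequence with $\|\eta_k\|_X\leq1$ and $\|\eta_k\one_O\|_X\geq c>0$. Given $\varepsilon>0$, choose a polynomial $p$ in $\overline z$, of degree $N$ say, with $|p|\geq1$ on $O$ and $|p|\leq\varepsilon$ on $\T\setminus E_n$. The first $N$ Taylor coefficients of $\eta_k$ tend to zero. Correcting $\eta_k$ within a fixed finite-dimensional subspace of $X$, we obtain $\eta_k'\in X\cap z^NH^2$ with $\|\eta_k-\eta_k'\|_X\to0$. By \eqref{division}, $p\eta_k'\in X$. For small $\varepsilon$ and then large $k$, the function $\phi_n=p\eta'_k/\|p\eta'_k\|_X$ satisfies \eqref{humps}.

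Now suppose that $F$ has $N<\infty$ points. Put
$$
Y=\prod_{\xi\in F}(1-\xi\overline z)\cdot(X\cap z^NH^2)\subset X.
$$
Let $\overline X$ and $\overline Y$ be the closures in $H^2$, and let $V$ be the compression of $T_{\overline z}$ to $\overline X$. Its adjoint is a compression of the shift, and so has no unimodular eigenvalues. Hence $\prod_{\xi\in F}(1-\xi V)$ has dense range in $\overline X$. By \eqref{division}, this operator maps $X\cap z^NH^2$, which has finite codimension in $X$, onto $Y$. Thus $\overline Y$ has finite codimension in $\overline X$.

If the two norms were equivalent on $Y$, we would have $\overline Y\subset X\subset\overline X$, and $X$ would be closed. So $Y$ contains a null sequence with $\|\eta_k\|_X=1$. Each fixed $\eta\in Y$ satisfies
$$
\|\eta\one_{\{\dist(\cdot,F)<\delta\}}\|_X=O(\delta),\qquad\delta\to0.
$$
Using this and \eqref{offF}, we choose inductively $\phi_n=\eta_{k_n}$ and $E_n=\{\delta_n'\leq\dist(\cdot,F)\leq\delta_n\}$, with $0<\delta_{n+1}<\delta_n'$, so that \eqref{humps} holds.

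In either case, define $A_n:\K_u\to L^2$ by $A_nf=\phi_n\one_{E_n}f$. These operators have mutually orthogonal ranges, and $3/4\leq\|A_n\|\leq1$. Since $(A_k^*g)(\lambda)=\int_{E_k}g\,\overline{\phi_kk^u_\lambda}\,dm$, we have
$$
\|A_nA_k^*\|\leq\frac{2\|\phi_n\|\,\|\phi_k\|}{\dist(E_n,E_k)},\qquad n\neq k.
$$
For fixed $k$ this tends to zero. After passing to a subsequence, we may assume that $\sum_{n\neq k}\|A_nA_k^*\|\leq1$. For finitely supported $c=(c_n)$ it follows that
$$
\tfrac34\|c\|_\infty\leq\Big\|\sum_nc_nA_n\Big\|\leq\sqrt2\,\|c\|_\infty,
$$
and monotone convergence extends this to $c\in\ell^\infty$. By \eqref{humps}, $\sum c_n\phi_n$ converges in $\NN$ and differs from $\sum c_n\phi_n\one_{E_n}$ by at most $\|c\|_\infty/3$ in the norm $\|\cdot\|_X$. Hence $c\mapsto\sum c_n\phi_n$ embeds $\ell^\infty$ isomorphically in $X$.
\end{proof}

\begin{Corollary}
The conditions of Theorem \ref{multiples} are also equivalent to each of the following:
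\begin{enumerate}
\item[(iv)] $\MM(u,uI)$ is separable in the multiplier norm;
\item[(v)] there are $f_1,f_2,\ldots\in\K_u$ such that every $\phi\in\K_{zI}$ with $\phi f_j\in\K_{uI}$ for all $j$ is a multiplier.
\end{enumerate}
\end{Corollary}

\begin{proof}
Clearly (i) implies (v). Under (v), the map $\phi\mapsto(\phi,\phi f_1,\phi f_2,\ldots)$ is a continuous bijection from $\MM(u,uI)$ onto a closed subspace of the separable Fr\'echet space $(H^2)^{\mathbb N}$. The open mapping theorem gives (iv). Under (iv), Theorem \ref{dichotomy} shows that $\MM(u,uI)$ is closed in $H^2$. It contains the dense subspace $\K_{zI}\cap H^\infty$ of $\K_{zI}$, and (i) follows.
\end{proof}

\section{Without closed range}

\subsection*{The pointwise criterion fails}
It would be best if Theorem \ref{closedrange} held for all pairs. It does not, even when $\NN$ is one-dimensional.

\begin{Proposition}
There are inner functions $u$ and $v$ such that $\NN=\C\phi$, where $\phi\neq0$ satisfies \eqref{growth}, and yet $\MM(u,v)=\{0\}$.
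\end{Proposition}

\begin{proof}
We work in the upper half plane, with $z=x+iy$. For $j\geq1$ put
$$
x_j=j^{2/3},\qquad\tau_j=10^{-j},\qquad b_j=x_j+i\tau_j^2,\qquad a_j=b_j+\tau_j,
$$
and define
$$
U=e^{iz}\prod_j\frac{z-a_j}{z-\overline{a_j}},\qquad V=e^{iz}\prod_j\frac{z-b_j}{z-\overline{b_j}},\qquad\Phi=\prod_j\frac{z-\overline{a_j}}{z-\overline{b_j}}.
$$
Let $u,v,\phi$ be the functions on $\D$ which correspond to $U,V,\Phi$ under the map $z\mapsto(z-i)/(z+i)$. This change of variable preserves multipliers \cite[Lemma 6.2]{FHR}.

Given $z$ with $y\geq0$, let $x_j$ be a term of the sequence nearest to $x$. For $k\neq j$ we have $|x-x_k|\geq k^{-1/3}/4$. Hence the numbers $\tau_k/|x-x_k|$, $k\neq j$, are at most $2/5$ and have a uniformly bounded sum. It follows that
\begin{equation}\label{Phi}
|\Phi(z)|\asymp\Big|\frac{z-\overline{a_j}}{z-\overline{b_j}}\Big|,\qquad1-|U(z)|^2\lesssim\min(1,y)+\frac{y\tau_j^2}{|z-\overline{a_j}|^2}.
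\end{equation}
In particular, $|\Phi|^2\lesssim1+\tau_j^2|z-\overline{b_j}|^{-2}$ and $|\Phi|^{-2}\lesssim1+\tau_j^2|z-\overline{a_j}|^{-2}$. Therefore
$$
|\Phi(z)|^2(1-|U(z)|^2)\lesssim\min(1,y)+\frac{y\tau_j^2}{|z-\overline{b_j}|^2}\lesssim1-|V(z)|^2,
$$
which is \eqref{growth}.

The squared norm of $\tau_k(z+i)^{-1}(z-\overline{b_k})^{-1}$ in the Hardy space of the half plane is $O(k^{-4/3})$, and the same holds with $a_k$ in place of $b_k$. Summing over $k$, we see that $\Phi^{\pm1}/(z+i)$ belong to that space. In other words, $\phi^{\pm1}\in H^2$. On $\T$ we have $v\overline u=\phi/\overline\phi$, so $\phi\in\NN$. If $\phi_1\in\NN$, then $\phi_1/\phi\in H^1\cap\overline{H^1}=\C$. Thus $\NN=\C\phi$.

By \eqref{Phi}, the integral of $|\Phi|^2$ over $[x_j-\tau_j^2,x_j+\tau_j^2]$ is bounded below. Since $[n,n+1]$ contains about $\sqrt n$ of the points $x_j$, we get $\int_{n-1}^{n+2}|\Phi|^2dx\to\infty$. The functions $(e^{i(z-n)}-1)/(z-n)$ lie in the model space of $U$, have equal norms, and have modulus at least $1/2$ on $[n-1,n+2]$. So $\Phi$ is not a multiplier.
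\end{proof}

\subsection*{Every weight occurs}
Our last result explains why Carleson constants remain in the general definition of $\Lambda$. Note that adding $1$ to a weight does not affect whether it gives a Carleson measure.

\begin{Proposition}
Let $u$ be a non-constant inner function and let $w\in L^1$ with $w\geq1$. There is an inner function $v$ such that $\NN=\C\phi$ and $[|\phi|^2]_u=[w]_u$. Thus $\MM(u,v)=\NN$ if and only if $w\,dm$ is a Carleson measure for $\K_u$.
\end{Proposition}

\begin{proof}
Let $G$ be outer with $|G|^2=w$, and let $\mathscr H$ be the closure of $G(\K_u\cap H^\infty)$ in $H^2$. Since $w\geq1$, we have $\mathscr H\subset G\K_u$. If $F\in\mathscr H$ and $F(0)=0$, then $F/z\in\mathscr H$. Indeed, approximants of $F$ can be made to vanish at $0$ by subtracting small multiples of $Gk^u_0$. Hitt's theorem \cite{Hitt} says that such a space has the form $gK$, where $K$ is a closed backward shift invariant subspace on which multiplication by $g$ is isometric. As $\K_u$ contains no non-zero shift invariant subspace, $K\neq H^2$. Hence $K=\K_v$ for some inner $v$.

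Put $\phi=G/g$. Then $\phi(\K_u\cap H^\infty)\subset\K_v\subset\phi\K_u$, and $\|\phi f\|=\|Gf\|$ for $f\in\K_u\cap H^\infty$. By density and Fatou's lemma, $[|\phi|^2]_u=[w]_u$. The proof of \cite[Thm.~3.1]{FHR} shows that $\NN$ consists exactly of the functions which multiply $\K_u\cap H^\infty$ into $\K_v$. So $\phi\in\NN$. If also $\phi_1\in\NN$, then $\phi_1/\phi$ multiplies $\K_u\cap H^\infty$ into $\K_u$, and therefore belongs to $\ker T_{\overline z}=\C$.
\end{proof}

\end{document}
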